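\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\LCS}{\operatorname{LCS}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\err}{\operatorname{err}}

\title{A Short Proof that Ulam Rank Aggregation Is Hard to Approximate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given several permutations, the \emph{Ulam median} and \emph{Ulam center}
problems ask for a permutation whose total, respectively largest, Ulam
distance to them is minimum. Azgor, Chakraborty, Cuong, Das and Nguyen proved
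that, with four input permutations, both problems are NP-hard to approximate
within $51/50-\varepsilon$. Together with Habib they then raised the factor to
$35/34-\varepsilon$. We give a shorter proof that reaches
$35/34-\varepsilon$, and that improves the constant in the additive hardness
from $1/200$ to any number below $1/64$. We still reduce from MAX-E3-LIN-2,
but a counting argument replaces both the anchor block and the majority
decoding of the earlier proofs.
\end{abstract}

\section{Introduction}\label{sec:intro}

\emph{Rank aggregation} is the task of summarizing several conflicting
rankings of the same items by a single one, as in an election or a
meta-search engine~\cite{DKNS01}. Once a distance between rankings is fixed,
one can look for a \emph{median}, which is closest to the inputs on average,
or a \emph{center}, which is closest in the worst case. We consider the
\emph{Ulam distance}, which counts how many items have to be relocated to turn
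one ranking into another.

When the number of inputs is unrestricted, both problems are
NP-hard~\cite{BBGH15,FGHK25}, and the median can be approximated within a
constant below $2$~\cite{CDK21}. With three inputs, both are solvable in
polynomial time~\cite{CDK21,CGJ21}. Habib~\cite{Habib26} showed that the
median is NP-hard with four inputs. Building on his reduction, Azgor,
Chakraborty, Cuong, Das and Nguyen~\cite{ACCDN26} proved hardness of
approximation within $51/50-\varepsilon$ for both objectives. These two papers
were later merged into~\cite{ACCDHN26}, where a better gadget gives
$35/34-\varepsilon$.

All three proofs pad the inputs with a long \emph{anchor block} and show that
some optimal median partitions the remaining symbols around this block. The
two inapproximability proofs must then also show that a partition gains
nothing by treating the occurrences of a variable inconsistently. The purpose
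of this paper is to show that neither step is needed.

\subsection{Our results}

Since $35/34>51/50$, our first theorem contains the main theorem
of~\cite{ACCDN26}. It matches the bound of~\cite{ACCDHN26}, so what is new is
its proof.

\begin{theorem}\label{thm:median}
For every $\varepsilon>0$, approximating the Ulam median of four permutations
within a factor of $35/34-\varepsilon$ is NP-hard.
\end{theorem}

Because our instances contain no padding, they also give a better additive
bound. The next statement was known for $\varepsilon\le1/300$~\cite{ACCDN26}
and then for $\varepsilon\le1/200$~\cite{ACCDHN26}.

\begin{theorem}\label{thm:additive}
For every $0<\varepsilon<1/64$, approximating the Ulam median of $m=4$
permutations of $n$ symbols within an additive error of $\varepsilon mn$ is
NP-hard.
\end{theorem}

A known reduction carries both bounds over to the center.

\begin{theorem}\label{thm:center}
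Approximating the Ulam center of four permutations of $n$ symbols is NP-hard
within a factor of $35/34-\varepsilon$ for every $\varepsilon>0$, and within
an additive error of $\varepsilon n$ for every $0<\varepsilon<1/64$.
\end{theorem}

The only outside result used in the proofs is H{\aa}stad's theorem on linear
equations, which is also the starting point of~\cite{ACCDN26,ACCDHN26}.

\subsection{Technical overview}

\paragraph{The median as a covering problem.}
Suppose that neither of $\pi_1,\pi_2$ has a long common subsequence with
either of $\pi_3,\pi_4$. Then a candidate median matches almost every symbol
in at most two inputs, and almost always these two are $\pi_1,\pi_2$ or
$\pi_3,\pi_4$. Finding a median therefore amounts to covering as many symbols
as possible by one common subsequence of $\pi_1,\pi_2$ and one of
$\pi_3,\pi_4$ (Lemma~\ref{lem:cover}). To make the supposition true, we simply
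list certain blocks of $\pi_3,\pi_4$ backwards. This replaces the anchor, at
the price of a negligible error term.

Our symbols are the positions of a text whose letters are literals. A common
subsequence of $\pi_3,\pi_4$ never contains complementary literals, so it
consists of positions that are false under a single assignment. Hence there
is no inconsistency to repair, and we need no majority vote or balance
condition. The permutations $\pi_1,\pi_2$ disagree exactly on consecutive
positions. It remains to count consecutive true literals in the text
(Lemma~\ref{lem:count}).

\paragraph{What we take from earlier work.}
The plan of using two permutations for the constraints and two for the
variables is due to Habib~\cite{Habib26}. So is the variable gadget, in which
we change only the order inside the blocks. Reducing from MAX-E3-LIN-2 is the
idea of~\cite{ACCDN26}. Our equation gadget differs from the eight-symbol
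gadget of~\cite{ACCDHN26}, but each of its periods reproduces their count: of
eight symbols, one is lost if the equation holds and two are lost if it fails.
The passage from median to center is the cyclic construction of Biedl,
Brandenburg and Deng~\cite{BBD09}, used for the Ulam metric
in~\cite{CGJ21,ACCDN26,ACCDHN26}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Permutations and Ulam distance.}
A permutation of an alphabet $\Sigma$ is a string in which each symbol of
$\Sigma$ occurs once. We write $\pi|_S$ for the subsequence of $\pi$ formed by
the symbols in $S$, and $\LCS$ for the length of a longest common subsequence.
The Ulam distance is $d_U(\pi,\sigma):=|\Sigma|-\LCS(\pi,\sigma)$.

\paragraph{Ulam median and center.}
For permutations $\Pi=(\pi_1,\dots,\pi_m)$ and $\tau$ of $\Sigma$, let
$\cost_\Pi(\tau):=\sum_i d_U(\tau,\pi_i)$ and
$\rad_\Pi(\tau):=\max_i d_U(\tau,\pi_i)$. Their minima over $\tau$ are
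$\OPT_{\mathrm{med}}(\Pi)$ and $\OPT_{\mathrm{ctr}}(\Pi)$. We call
$S\subseteq\Sigma$ \emph{$(i,j)$-aligned} if $\pi_i|_S=\pi_j|_S$, that is, if
$\pi_i$ and $\pi_j$ order every two elements of $S$ in the same way. The
largest such set has size $\LCS(\pi_i,\pi_j)$.

\paragraph{MAX-E3-LIN-2.}
An instance $\mathcal E$ is a list of $q$ equations over $\mathbb F_2$, each in
three distinct variables. We discard unused variables and call the others
$x_1,\dots,x_k$, so $k\le3q$. A \emph{literal} is a variable $x$ or its
negation $\bar x$. By negating one variable if necessary, we write each
equation as $a\oplus b\oplus c=1$ with literals $a,b,c$. Let $\val(F)$ be the
number of equations that an assignment $F$ satisfies, and let
$\OPT_{\mathrm{LIN}}(\mathcal E):=\max_F\val(F)$.

\begin{theorem}[H{\aa}stad~\cite{Hastad01}]\label{thm:hastad}
For every $0<\delta<1/4$, it is NP-hard to distinguish instances with
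$\OPT_{\mathrm{LIN}}(\mathcal E)\ge(1-\delta)q$ from instances with
$\OPT_{\mathrm{LIN}}(\mathcal E)\le(1/2+\delta)q$.
\end{theorem}

\section{Hardness of Approximation for Ulam Median}\label{sec:median}

\subsection{A key component: covering by two aligned sets}

For any four permutations $\Pi=(\pi_1,\pi_2,\pi_3,\pi_4)$ of an $n$-element
alphabet $\Sigma$, let $\cov(\Pi)$ be the maximum of $|A\cup B|$ over all
$(1,2)$-aligned sets $A$ and $(3,4)$-aligned sets $B$. Let
\[
  \err(\Pi):=\sum_{i\in\{1,2\}}\ \sum_{j\in\{3,4\}}\LCS(\pi_i,\pi_j).
\]

\begin{lemma}\label{lem:cover}
$3n-\cov(\Pi)-\err(\Pi)\le\OPT_{\mathrm{med}}(\Pi)\le3n-\cov(\Pi)$.
\end{lemma}

\begin{proof}
For the upper bound, take $A,B$ attaining $\cov(\Pi)$. Replacing $A$ by
$A\setminus B$, we may assume that they are disjoint. Let $\tau$ be
$\pi_1|_{\Sigma\setminus B}$ followed by $\pi_3|_B$. It has common
subsequences of lengths $n-|B|$, $|A|$, $|B|$, $|B|$ with
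$\pi_1,\pi_2,\pi_3,\pi_4$, respectively. Hence
$\cost_\Pi(\tau)\le3n-|A|-|B|$.

For the lower bound, take any $\tau$, and let $C_i$ be the set of symbols of a
longest common subsequence of $\tau$ and $\pi_i$. Each $C_i\cap C_j$ is
$(i,j)$-aligned, since $\pi_i$ and $\pi_j$ both order it as $\tau$ does. Put
$A:=C_1\cap C_2$ and $B:=C_3\cap C_4$. Consider a symbol that lies in $p$ of
the sets $C_1,C_2$ and in $r$ of the sets $C_3,C_4$. If $p,r\ge1$, then
$p+r\le1+pr$. Otherwise $p+r\le2$, with equality only if the symbol is in
$A\cup B$. Summing over all symbols,
\[
  \sum_{i=1}^4|C_i|
  \le n+|A\cup B|+\sum_{i\in\{1,2\}}\ \sum_{j\in\{3,4\}}|C_i\cap C_j|
  \le n+\cov(\Pi)+\err(\Pi).
\]
Since $\cost_\Pi(\tau)=4n-\sum_i|C_i|$, the bound follows.
\end{proof}

\subsection{The reduction}

Fix an instance $\mathcal E$ and an integer $L\ge1$. For each equation
$a\oplus b\oplus c=1$, form the word
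\[
  \bigl(a\;b\;c\;\bar b\;\bar a\;b\;\bar c\;\bar b\bigr)^L\,a .
\]
Write these $q$ words in a row on the positions $1,2,3,\dots$, leaving one
blank between successive words. The alphabet $\Sigma$ is the set of non-blank
positions, so $n=(8L+1)q$. The \emph{label} of a position is the literal
written there. Let $D_\ell$ list the positions labeled $\ell$ in
\emph{decreasing} order. The instance $\Pi_{\mathcal E}$ consists of
\begin{align*}
  \pi_1&:=(2\ 1\ \ 4\ 3\ \ 6\ 5\ \cdots)|_\Sigma, &
  \pi_3&:=D_{x_1}D_{\bar x_1}\,D_{x_2}D_{\bar x_2}\cdots D_{x_k}D_{\bar x_k},\\
  \pi_2&:=(1\ \ 3\ 2\ \ 5\ 4\ \ 7\ 6\ \cdots)|_\Sigma, &
  \pi_4&:=D_{\bar x_1}D_{x_1}\,D_{\bar x_2}D_{x_2}\cdots D_{\bar x_k}D_{x_k}.
\end{align*}
Given an assignment, call a position \emph{true} or \emph{false} according to
the value of its label. The construction has three properties.

\begin{enumerate}
\item[(P1)] \emph{A set is $(1,2)$-aligned if and only if it contains no two
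consecutive integers.} Indeed, two consecutive integers are swapped in exactly
one of $\pi_1,\pi_2$, and every other pair appears in increasing order in
both.

\item[(P2)] \emph{A set is $(3,4)$-aligned if and only if some assignment makes
all its positions false.} Indeed, $\pi_3$ and $\pi_4$ disagree exactly on the
pairs with complementary labels, and a set of literals can all be made false
exactly when no two of them are complementary.

\item[(P3)] \emph{$\err(\Pi_{\mathcal E})\le24q$.} Indeed, two positions with
the same label are never consecutive, so they appear in increasing order in
$\pi_1,\pi_2$ and in decreasing order in $\pi_3,\pi_4$. Each of the four common
subsequences counted by $\err$ thus has at most one position per literal, and
there are $2k\le6q$ literals.
\end{enumerate}

\subsection{Counting the uncovered symbols}

\begin{lemma}\label{lem:count}
$\cov(\Pi_{\mathcal E})=n-L\bigl(2q-\OPT_{\mathrm{LIN}}(\mathcal E)\bigr)$.
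\end{lemma}

\begin{proof}
Fix an assignment $F$, and consider the word of an equation
$a\oplus b\oplus c=1$. Its even-numbered letters alternate between $b$ and
$\bar b$. Each true one among them forms a \emph{window} with its two
neighbors. This gives $2L$ disjoint windows, $L$ of each of two kinds:
\[
\begin{array}{ll}
  \text{if $b$ is true:}&
  \boxed{a\;b\;c}\;\;\bar b\;\;\boxed{\bar a\;b\;\bar c}\;\;\bar b\;\;a\;\cdots\\[2mm]
  \text{if $b$ is false:}&
  a\;\;b\;\;\boxed{c\;\bar b\;\bar a}\;\;b\;\;\boxed{\bar c\;\bar b\;a}\;\cdots
\end{array}
\]
Call a window \emph{bad} if at least one of its ends is true. Any two
consecutive true positions lie in a bad window and include its middle.

Every window has a true middle and negates an even number of $a,b,c$. Its two
ends therefore have the same value if $F$ satisfies the equation, and
different values otherwise. So if the equation is violated, all $2L$ windows
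are bad. If it is satisfied, exactly $L$ are bad, because the ends of one kind
of window are the negations of the ends of the other kind. Over all equations,
$F$ has $L(2q-\val(F))$ bad windows.

Now take $F$ optimal. Let $B$ be the set of false positions, and let $A$ be
the set of true positions other than the middles of bad windows. By (P1) and
(P2), $A$ is $(1,2)$-aligned and $B$ is $(3,4)$-aligned, and
$|A\cup B|=n-L(2q-\val(F))$.

Conversely, let $A$ be $(1,2)$-aligned and $B$ be $(3,4)$-aligned. By (P2), some
assignment $F$ makes all of $B$ false. Each bad window of $F$ contains two
consecutive true positions. Neither is in $B$, and by (P1) at most one is in
$A$. The windows are disjoint, so $|A\cup B|\le n-L(2q-\val(F))$, and
$\val(F)\le\OPT_{\mathrm{LIN}}(\mathcal E)$.
\end{proof}

\subsection{Optimum value and hardness proofs}\label{sec:gap}

\begin{proof}[Proof of Theorems~\ref{thm:median} and~\ref{thm:additive}]
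Fix a small $\delta>0$ and take $L:=\lceil22/\delta\rceil$, so that the
reduction runs in polynomial time. By Lemma~\ref{lem:count} and $n=(8L+1)q$,
\[
  3n-\cov(\Pi_{\mathcal E})=L\bigl(18q-\OPT_{\mathrm{LIN}}(\mathcal E)\bigr)+2q.
\]
By Lemma~\ref{lem:cover} and (P3), $\OPT_{\mathrm{med}}(\Pi_{\mathcal E})$
therefore differs from $L(18q-\OPT_{\mathrm{LIN}}(\mathcal E))$ by at most
$22q\le\delta Lq$. Theorem~\ref{thm:hastad} now shows that it is NP-hard to
distinguish
\begin{equation}\label{eq:gap}
  \OPT_{\mathrm{med}}(\Pi_{\mathcal E})\le(17+2\delta)Lq
  \qquad\text{from}\qquad
  \OPT_{\mathrm{med}}(\Pi_{\mathcal E})\ge\bigl(\tfrac{35}{2}-2\delta\bigr)Lq.
\end{equation}
The ratio of these thresholds tends to $35/34$ as $\delta\to0$, which proves
Theorem~\ref{thm:median}. Their difference is $(\frac12-4\delta)Lq$, while
$mn=4n\le(32+\delta)Lq$. For $\varepsilon<1/64$ and small enough $\delta$, the
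difference exceeds $\varepsilon mn$, which proves Theorem~\ref{thm:additive}.
\end{proof}

\section{Hardness of Approximation for Ulam Center}\label{sec:center}

For completeness we include the known reduction from median to
center~\cite{BBD09,CGJ21,ACCDN26}. Given $\Pi=(\pi_1,\dots,\pi_4)$ over
$\Sigma$, take four disjoint copies of $\Sigma$, and write $\pi^{(i)}$ for $\pi$
spelled in the $i$-th copy. With subscripts modulo $4$, let
$\Pi'=(\sigma_1,\dots,\sigma_4)$, where
\[
  \sigma_j:=\pi_j^{(1)}\,\pi_{j+1}^{(2)}\,\pi_{j+2}^{(3)}\,\pi_{j+3}^{(4)}.
\]

\begin{lemma}\label{lem:center}
$\OPT_{\mathrm{ctr}}(\Pi')=\OPT_{\mathrm{med}}(\Pi)$.
\end{lemma}

\begin{proof}
Let $\tau$ be a candidate center, and let $\rho_i^{(i)}$ be its restriction to
the $i$-th copy. Splitting a common subsequence of $\tau$ and $\sigma_j$ among
the copies gives
\[
  d_U(\tau,\sigma_j)\ge\sum_{i=1}^4d_U(\rho_i,\pi_{j+i-1}).
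\]
Averaging over $j$, we get
$\rad_{\Pi'}(\tau)\ge\frac14\sum_i\cost_\Pi(\rho_i)\ge\OPT_{\mathrm{med}}(\Pi)$.
Conversely, let $\rho$ be an optimal median and
$\tau:=\rho^{(1)}\rho^{(2)}\rho^{(3)}\rho^{(4)}$. Concatenating common
subsequences from the four copies gives
$d_U(\tau,\sigma_j)\le\cost_\Pi(\rho)$ for every $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:center}]
By Lemma~\ref{lem:center}, the gap~\eqref{eq:gap} also holds for
$\OPT_{\mathrm{ctr}}(\Pi_{\mathcal E}')$. The alphabet of $\Pi_{\mathcal E}'$
has size $4|\Sigma|\le(32+\delta)Lq$, so both claims follow as in
Section~\ref{sec:gap}.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The hardness of four-input Ulam aggregation follows from two short counts. One
turns the median into a problem of covering by two common subsequences, and
the other counts consecutive true literals in a periodic word. The true
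approximation threshold remains open. For the median of four permutations it
lies between $35/34$ and the factor $5/4$ achieved in~\cite{ACCDHN26}. Since
Lemma~\ref{lem:cover} holds for any four permutations, stronger hardness for
the covering problem, on instances with a small error term, would narrow this
gap.

\end{document}
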